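\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, enumitem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse realisations of Muttalib--Borodin ensembles]{Muttalib--Borodin ensembles and products of random matrices --- sparse realisations and the hard edge operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laguerre $\beta$-ensemble can be realised by a matrix with two nonzero diagonals and independent entries. We show that the same is true of the squared singular values of a product of any number $M$ of real, complex or quaternion Gaussian matrices. The matrix has independent gamma variables on its first subdiagonal and ones on its $M$-th superdiagonal, and it is defined for every $\beta>0$. Sparse realisations are also given for products of truncated Haar matrices, and for the Laguerre and Jacobi Muttalib--Borodin ensembles whenever $\theta$ or $1/\theta$ is a positive integer. The proofs use integration by parts along isospectral flows in place of Householder transformations. As an application we obtain the hard edge limit of the Gaussian product for all $\beta>0$. It is the spectrum of the Meijer $G$ differential operator with an independent white noise added to each parameter.
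\end{abstract}

\maketitle

\section{Introduction}

The Muttalib--Borodin ensembles are the eigenvalue probability density functions (PDFs) proportional to
\begin{equation}\label{MB}
\prod_{l=1}^N w(x_l)\prod_{1\le j<k\le N}(x_k-x_j)(x_k^\theta-x_j^\theta),\qquad x_l>0.
\end{equation}
They originate in Muttalib's work on disordered conductors \cite{Mu}. Borodin \cite{Bo} found their hard edge limit for the Laguerre and Jacobi weights
\begin{equation}\label{weights}
w(x)=x^ce^{-x},\qquad w(x)=x^{c_1}(1-x)^{c_2}1_{x<1}\qquad(c,c_1,c_2>-1),
\end{equation}
and this limit is now known to be universal for a wide class of weights \cite{Wa}. Cheliotis \cite{Ch} realised the Laguerre case by triangular random matrices. Forrester and Wang \cite{FW}, building on \cite{AMW}, gave such realisations for both weights. These matrices have of order $N^2$ random entries.

For integer $\theta=M$, the ensemble \eqref{MB} is closely related \cite{KS,FW} to the squared singular values of
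\begin{equation}\label{prod}
G_M\cdots G_2G_1,
\end{equation}
where the $G_r$ are independent Gaussian matrices of size $(N+\nu_r)\times(N+\nu_{r-1})$ and $\nu_0=0$. For complex entries these form a determinantal process \cite{AIK}, with the Meijer $G$-kernel as hard edge limit \cite{KZ}. For general Dyson index $\beta$, matrix products have been defined through Jack polynomials \cite{GM,Ah}.

When $M=\theta=1$ much more is available. Householder transformations reduce $G_1$ to a bidiagonal matrix with independent entries \cite{Si}. Dumitriu and Edelman \cite{DE} showed that this matrix realises the Laguerre $\beta$-ensemble for all $\beta>0$, and Killip and Nenciu \cite{KN} treated the Jacobi case. These sparse models are the source of the description of local limits by random differential operators \cite{ES,RR}. To our knowledge no counterpart has been found for $M\ge2$, or for \eqref{MB} with $\theta\neq1$.

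In this paper we give such counterparts. They are non-symmetric matrices with two nonzero diagonals, built from fewer than $(M+1)N$ independent random variables. They do not come from a reduction of the dense matrices; only the laws of the spectra agree. We first determine the distribution of their spectral weights (Section \ref{S2}). This identifies the spectrum with that of \eqref{prod}, with the upper-triangular ensemble of \cite{FW} for suitable parameters, and with the Jacobi counterparts (Section \ref{S3}). We then compute the hard edge limit (Section \ref{S4}). For $\theta$ other than $M$ and $1/M$ we have no sparse realisation.

Some of the ingredients are known. The matrices are Lax matrices of the Bogoyavlensky lattices \cite{Bog}. With identically distributed entries they were studied in \cite{GGGM}, following the link between the Toda lattice and \cite{DE} found by Spohn \cite{Sp}. Deterministic matrices of this shape govern branched continued fractions for hypergeometric series, and the associated multiple orthogonal polynomials \cite{PSZ,Li}. The role of Dirichlet distributed spectral weights for $M=1$ goes back to \cite{DE,FR}.

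\subsection{Main results for Gaussian products and the Laguerre ensemble}

Throughout, $M$ is a positive integer, $\beta>0$, and
\[
L=M+1,\qquad \kappa=\beta/2.
\]
We write $\Gamma[h]$ for the gamma distribution with shape $h$ and scale $1$, with $\Gamma[0]$ the point mass at $0$, and $\mathrm B[h,h']$ for the beta distribution. For $\beta=1,2,4$ a standard Gaussian is a real, complex or quaternion variable whose real components are independent $\mathrm N[0,1/2]$. Its squared modulus is $\Gamma[\kappa]$. We denote by $P_\lambda$ the monic Jack polynomial with parameter $\alpha=1/\kappa$, and put $[a]_\lambda=\prod_i(a-(i-1)\kappa)_{\lambda_i}$.

Given $\nu_1,\dots,\nu_M>-1$, set $\nu_L=0$, $h_0=0$ and
\begin{equation}\label{hprod}
h_{kL+r}=\kappa(k+1+\nu_r)\qquad(k\ge0,\ 1\le r\le L).
\end{equation}

\begin{prop}\label{P1}
Let $b_j\sim\Gamma[h_j]$ be independent. Let $T$ be the $NL\times NL$ matrix with
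\[
T_{j+1,j}=b_j,\qquad T_{j,j+M}=1,
\]
and all other entries zero. Then $\det(z-T)=\prod_{i=1}^N(z^L-y_i)$ with $y_i>0$, and for every partition $\lambda$
\begin{equation}\label{jack}
\E P_\lambda(y_1,\dots,y_N)=P_\lambda(1^N)\prod_{r=1}^M[\kappa(N+\nu_r)]_\lambda .
\end{equation}
If $\beta\in\{1,2,4\}$ and the $\nu_r$ are non-negative integers, then $\{y_i\}$ has the same distribution as the squared singular values of the product \eqref{prod} of matrices with independent standard Gaussian entries.
\end{prop}

This is proved in Section \ref{S31}. For general $\beta$, \eqref{jack} says that $\{y_i\}$ is the product, in the sense of \cite{GM}, of $M$ Laguerre $\beta$-ensembles. The case $M=1$ is the model of \cite{DE}. For $M=N=2$,
\[
T=\begin{bmatrix}
0&0&1&0&0&0\\ b_1&0&0&1&0&0\\ 0&b_2&0&0&1&0\\ 0&0&b_3&0&0&1\\ 0&0&0&b_4&0&0\\ 0&0&0&0&b_5&0
\end{bmatrix},\qquad
\begin{aligned}
y_1+y_2&=b_1b_2+b_2b_3+b_3b_4+b_4b_5,\\ y_1y_2&=b_1b_2b_4b_5.
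\end{aligned}
\]

Next we turn to \eqref{MB} with the Laguerre weight.

\begin{prop}\label{P2}
\begin{enumerate}[label=(\alph*)]
\item In Proposition \ref{P1} take $\beta=2$ and $\nu_r=(c+r)/M-1$. Then $x_i=My_i^{1/M}$ have the PDF \eqref{MB} with $\theta=M$ and $w(x)=x^ce^{-x}$.
\item Let $T$ be the $NL\times NL$ matrix with $T_{j,j+1}=1$, $T_{j+M,j}=b_j$ and all other entries zero, where the $b_j$ are independent and
\[
b_{kL+1}\sim\Gamma[c+1+k/M],\qquad b_{kL+r}\sim\Gamma[(k+1)/M]\quad(k\ge0,\ 2\le r\le L).
\]
Then $\det(z-T)=\prod_{i=1}^N(z^L-x_i)$, where the $x_i$ have the PDF \eqref{MB} with $\theta=1/M$ and $w(x)=x^ce^{-x}$.
\end{enumerate}
\end{prop}

Part (a) is proved in Section \ref{S31}. Part (b) is a special case of Proposition \ref{Ptri}, which holds for all $\beta$. The Jacobi counterparts are Proposition \ref{PJ1} and Corollary \ref{CJ}.

Finally we consider the smallest of the $y_i$. Let $B_1,\dots,B_L$ be independent standard Brownian motions, and for $0<t\le1$ put
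\begin{equation}\label{Rf}
R_r(t)=t^{\nu_r}e^{B_r(-\log t)/\sqrt\kappa},\qquad
f_1=\frac{R_1}{R_L},\qquad f_r=\frac{R_r}{tR_{r-1}}\quad(2\le r\le L).
\end{equation}
Extend the index by $f_{r+L}=f_r$, and define
\begin{equation}\label{zeta}
\zeta(x)=1+\sum_{\ell\ge1}(-x)^\ell\int_{0<t_1<\dots<t_{\ell L}<1}\ \prod_{i=1}^{\ell L}f_i(t_i)\,dt_i .
\end{equation}

\begin{prop}\label{P3}
Almost surely $\zeta$ is entire and has infinitely many zeros $\Lambda_1\le\Lambda_2\le\cdots$, all real and positive. Let $y_1\le\dots\le y_N$ be as in Proposition \ref{P1}. Then as $N\to\infty$,
\[
\prod_{i=1}^N\Big(1-\frac{\kappa^Mx}{Ny_i}\Big)\to\zeta(x)
\]
in distribution, for the topology of locally uniform convergence. Moreover $\kappa^{-M}N(y_1,\dots,y_k)\to(\Lambda_1,\dots,\Lambda_k)$ in distribution for each $k$.
\end{prop}

This is proved in Section \ref{S4}. We also explain there that the $\Lambda_i$ are the eigenvalues of the boundary value problem
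\begin{equation}\label{SMG}
(\vartheta+\nu_1+\xi_1)\cdots(\vartheta+\nu_M+\xi_M)(\vartheta+\xi_L)\,u=-\Lambda\,t\,u,\qquad u(1)=0,
\end{equation}
for the solution that is regular at $t=0$. Here $\vartheta=t\,d/dt$, and the $\xi_r$ are independent white noises of variance $2/\beta$ in the variable $\log t$.

\section{Two-diagonal matrices and their spectral weights}\label{S2}

\subsection{The characteristic polynomial}

We treat both shapes of matrix together. Let $(p,q)$ be $(M,1)$ or $(1,M)$, so that $p+q=L$. Let $T=T_n$ be the $n\times n$ matrix with non-negative entries
\[
T_{j,j+p}=u_j,\qquad T_{j+q,j}=b_j,
\]
and all other entries zero. Except in Proposition \ref{PJ2} we will have $u_j=1$. Put $N=\lfloor n/L\rfloor$.

In the directed graph of $T$, one of the two kinds of edge has length one. Hence each simple cycle has vertex set $\{j,\dots,j+M\}$ for some $1\le j\le n-M$, and there is one such cycle for each $j$. We call it rod $j$. Its weight is
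\[
a_j=u_jb_j\cdots b_{j+M-1}\quad(q=1),\qquad a_j=b_ju_j\cdots u_{j+M-1}\quad(p=1).
\]
Expanding the determinant in cycles gives $\det(z-T_n)=z^nZ_n(z^{-L})$, where
\begin{equation}\label{Z}
Z_n(t)=\sum_{k=0}^N(-t)^ke_k,\qquad e_k=\sum_{\text{disjoint rods }j_1<\dots<j_k}a_{j_1}\cdots a_{j_k}.
\end{equation}
In particular $Z_0=\dots=Z_M=1$ and
\begin{equation}\label{rec}
Z_n=Z_{n-1}-ta_{n-M}Z_{n-L}\qquad(n\ge L).
\end{equation}

Write $Z_n=\prod_{i=1}^N(1-ty_i)$ and $\pi_k=\sum_iy_i^k$ for $k\ge1$. The matrix $T$ permutes the residue classes modulo $L$ cyclically, and each of its blocks is bidiagonal with non-negative entries. So $T^L$ is a direct sum of totally non-negative matrices, and the $y_i$ are real and non-negative \cite{GK}.

\begin{lemma}\label{Ldiag}
Let $m_k(j)=(T^{kL})_{jj}$. Let $D_i=a_i\,\partial/\partial a_i$ for $1\le i\le n-M$, and $D_i=0$ otherwise. For $k\ge1$,
\begin{equation}\label{mk}
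m_k(j)=\frac1k(D_{j-M}+\dots+D_j)\pi_k,\qquad \sum_{j\equiv r\ (\mathrm{mod}\ L)}m_k(j)=\pi_k\quad\text{for each }r .
\end{equation}
Furthermore, for $j>n-L$,
\begin{equation}\label{last}
\sum_{k\ge0}m_k(j)t^k=Z_{j-1}(t)/Z_n(t).
\end{equation}
\end{lemma}

\begin{proof}
By Cramer's rule $\sum_km_k(j)t^k=Z^{(j)}/Z_n$, where $Z^{(j)}$ is \eqref{Z} without the rods that cover $j$. If $j>n-L$, no rod fits to the right of $j$, and \eqref{last} follows.

At most one rod of a disjoint family covers $j$, so $Z^{(j)}=Z_n-(D_{j-M}+\dots+D_j)Z_n$. Since $\log Z_n=-\sum_k\pi_kt^k/k$, this gives the first formula in \eqref{mk}. The second holds because each rod covers one site of each class, and $\pi_k$ is homogeneous of degree $k$ in the $a_i$.
\end{proof}

\subsection{Isospectral flows}

Fix $k\ge1$. Let $Q=T^{kL}$, and let $Q_-$ and $Q_+$ be its strictly lower and strictly upper triangular parts. Put $g_j=Q_{jj}$, with $g_j=0$ for $j>n$. Note that $Q_{ij}=0$ unless $i\equiv j$ modulo $L$. Define the polynomial vector field
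\[
X=\sum_{j=1}^{n-q}(g_j-g_{j+q})\,b_j\frac{\partial}{\partial b_j}.
\]
It generates one of the flows of the Bogoyavlensky hierarchy. We prove the properties that we need.

\begin{lemma}\label{Lflow}
\begin{enumerate}[label=(\alph*)]
\item $XT=[Q_-,T]$. In particular $X\pi_r=0$ for all $r$.
\item $Xm_r(j)=m_{k+r}(j)-m_k(j)m_r(j)$ for $j>n-L$ and $r\ge0$.
\item $\sum_{j=1}^{n-q}b_j\frac{\partial}{\partial b_j}(g_j-g_{j+q})=0$.
\item If all $u_j=1$, then $X(b_1+\dots+b_{n-q})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call $j-i$ the offset of the entry $(i,j)$. The entries of $[Q_-,T]$ have offset at most $p-L=-q$. Since $Q$ commutes with $T$, we also have $[Q_-,T]=[T,Q_++\diag(g_j)]$. In this expression all offsets are at least $-q$, and the $(j+q,j)$ entry is $b_j(g_j-g_{j+q})$.

(b) By (a), $XT^{rL}=[Q_-,T^{rL}]$. The index $j$ is the last one in its class. So $(T^{rL}Q_-)_{jj}=0$ and $(Q_-T^{rL})_{jj}=m_{k+r}(j)-m_k(j)m_r(j)$.

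(c) Put $H=\pi_k/k$ and use \eqref{mk}. All sums over $j$ may be extended to $\mathbb Z$. If $p=1$ the sum in question is
\[
\sum_jD_j\sum_{i=1}^M(D_{j-i}-D_{j+i})H .
\]
If $q=1$ it is
\[
\sum_j(D_{j-M+1}+\dots+D_j)(D_{j-M}-D_{j+1})H=\sum_{i=1}^M\sum_j(D_{j-M+i}D_{j-M}-D_{j+1-i}D_{j+1})H.
\]
The $D_i$ commute, so both expressions vanish after a shift of $j$.

(d) Let $S$ be the upper shift matrix, so that $T=S^p+B$ with $B$ the lower triangular part. Then $[S^q,T]=[S^q,B]$ is diagonal. Its entries are $b_j-b_{j-q}$, where $b_i$ is read as $0$ for $i\notin[1,n-q]$. Therefore $\sum_jb_j(g_j-g_{j+q})=\Tr(Q[S^q,T])$, which is zero because $Q$ commutes with $T$.
\end{proof}

\subsection{The distribution of the spectral weights}

For two collections of random power series in $t$, we write $\doteq$ when all mixed moments of their coefficients agree. Given $\eta\ge N\kappa$, let $W_0\sim\Gamma[\eta-N\kappa]$ and $W_1,\dots,W_N\sim\Gamma[\kappa]$ be independent of each other and of the $y_i$. Put $w_i=W_i/\sum_jW_j$. The vector $w$ has a Dirichlet distribution, and is independent of $\sum_jW_j\sim\Gamma[\eta]$. Define
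\[
\mathcal G_\eta(t)=W_0+\sum_{i=1}^N\frac{W_i}{1-ty_i},\qquad
\mathcal D_\eta(t)=w_0+\sum_{i=1}^N\frac{w_i}{1-ty_i}.
\]
We will repeatedly use the integration by parts formula
\begin{equation}\label{ibp}
\E[bF'(b)]=\E[(b-h)F(b)]\qquad(b\sim\Gamma[h],\ F\text{ a polynomial}).
\end{equation}

\begin{lemma}\label{Lrec}
Let $y_1,\dots,y_N,U_0,U_1,\dots$ have finite moments, and let $Z=\prod_i(1-ty_i)$. Put $\epsilon_0=\eta$ and $\epsilon_k=\kappa\pi_k$ for $k\ge1$. Suppose that
\begin{equation}\label{ward}
\E[U_kF]=\E[\epsilon_kF]+\sum_{r\ge0}\E\Big[U_{k+r}\frac{\partial F}{\partial U_r}\Big]
\end{equation}
for all $k\ge0$ and all polynomials $F$ in $\pi_1,\pi_2,\dots,U_0,U_1,\dots$. Then $(Z,\sum_kU_kt^k)\doteq(Z,\mathcal G_\eta)$.

If moreover $U_k=Av_k$, where $A\sim\Gamma[\eta]$ is independent of $(y,v)$, then $(Z,\sum_kv_kt^k)\doteq(Z,\mathcal D_\eta)$.
\end{lemma}

\begin{proof}
By induction on the degree in the $U_r$, \eqref{ward} determines all mixed moments from the moments of the $\pi_r$. The coefficients of $\mathcal G_\eta$ also satisfy \eqref{ward}: apply \eqref{ibp} to each $W_i$, multiply by $y_i^k$ and sum, with $W_0$ contributing only when $k=0$. For the last statement, divide each moment of degree $d$ in the $U_r$ by $\E A^d=(\eta)_d$.
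\end{proof}

The following is the key step. In its statement $T_n$ involves only $b_1,\dots,b_{n-q}$, so the last $q$ of the $b_j$ are independent of $T_n$.

\begin{prop}\label{Pweights}
Let $n\ge L$, let $u_j=1$, and let $b_j\sim\Gamma[h_j]$, $1\le j\le n$, be independent. Set $h_j=0$ for $j\le0$. Suppose that for $j\ge1$ the difference $h_j-h_{j-q}$ depends only on $j$ modulo $L$, and that its sum over a period is $\kappa$. Suppose too that $\eta=h_{n-q+1}+\dots+h_n\ge N\kappa$. Then
\[
\Big(Z_n,\ \sum_{j=n-q+1}^nb_jZ_{j-1}/Z_n\Big)\doteq(Z_n,\mathcal G_\eta).
\]
\end{prop}

\begin{proof}
By \eqref{last}, the second series has coefficients $U_k=\sum_{j>n-q}b_jm_k(j)$. We verify \eqref{ward}. For $k=0$ it is \eqref{ibp}, summed over $j>n-q$.

For $k\ge1$, extend $X$ to all $n$ variables by
\[
\tilde X=\sum_{j=1}^n(g_j-g_{j+q})b_j\frac\partial{\partial b_j}=X+\sum_{j>n-q}m_k(j)\,b_j\frac\partial{\partial b_j}.
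\]
Lemma \ref{Lflow}(a),(b) give $\tilde X\pi_r=0$ and $\tilde XU_r=U_{k+r}$. Thus $\E[\tilde XF]$ is the last term in \eqref{ward}. On the other hand, \eqref{ibp} and Lemma \ref{Lflow}(c) give
\[
\E[\tilde XF]=\E\Big[F\sum_{j=1}^n(g_j-g_{j+q})(b_j-h_j)\Big].
\]
By Lemma \ref{Lflow}(d), $\sum_j(g_j-g_{j+q})b_j=U_k$. By periodicity and the second formula in \eqref{mk},
\[
\sum_j(g_j-g_{j+q})h_j=\sum_j(h_j-h_{j-q})g_j=\kappa\pi_k.
\]
So $\E[\tilde XF]=\E[(U_k-\kappa\pi_k)F]$, which is \eqref{ward}.
\end{proof}

\section{Realisations and extensions}\label{S3}

\subsection{Gaussian products and the Laguerre ensemble with $\theta=M$}\label{S31}

We recall three facts about Jack polynomials.

First \cite[Sec.~VI.10]{Ma}, $P_\lambda$ is unchanged by adjoining a variable equal to zero, and it vanishes if the length $\ell(\lambda)$ exceeds the number of variables. We have $P_\lambda(1^K)=d_\lambda[K\kappa]_\lambda$ with $d_\lambda$ independent of $K$. In $N$ variables, $P_{\mu+(m^N)}=(y_1\cdots y_N)^mP_\mu$.

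Second, let $(w_1,\dots,w_K)$ be Dirichlet with all parameters $\kappa$, and let $\mu_1,\dots,\mu_{K-1}$ be the zeros of $\sum_iw_i\prod_{j\ne i}(x-y_j)$. These have the Dixon--Anderson PDF \cite[Sec.~4.2]{Fo}. The integration formula of Okounkov and Olshanski \cite{OO}, \cite[Eq.~(12.210)]{Fo} then reads
\begin{equation}\label{OO}
\E P_\lambda(\mu)=P_\lambda(y)\frac{[(K-1)\kappa]_\lambda}{[K\kappa]_\lambda},\qquad\ell(\lambda)\le K-1.
\end{equation}
Both sides are polynomials in $y$, so the $y_j$ need not be distinct.

Third, let $\beta\in\{1,2,4\}$ and let $C$ be a fixed positive semi-definite $m'\times m'$ matrix. Let $G$ be an $m\times m'$ standard Gaussian matrix, and let $V$ be an $m\times m'$ block of a $K\times K$ Haar orthogonal, unitary or symplectic matrix, according to $\beta$. Then for $\ell(\lambda)\le K$
\begin{equation}\label{zonal}
\E P_\lambda(GCG^\dagger)=[\kappa m]_\lambda P_\lambda(C),\qquad
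\E P_\lambda(VCV^\dagger)=\frac{[\kappa m]_\lambda}{[\kappa K]_\lambda}P_\lambda(C),
\end{equation}
and the first formula holds for all $\lambda$. These are the standard consequences of the mean value property of zonal polynomials and the Wishart integral \cite[Ch.~XI]{FK}, \cite[Ch.~13]{Fo}.

\begin{lemma}\label{Lcorner}
Fix $y_1,\dots,y_N$ and $\eta\ge N\kappa$. Write $\mathcal D_\eta(t)\prod_i(1-ty_i)=\prod_{i=1}^N(1-t\mu_i)$. Then for $\ell(\lambda)\le N$,
\[
\E P_\lambda(\mu)=P_\lambda(y)\,[\eta-\kappa]_\lambda/[\eta]_\lambda .
\]
\end{lemma}

\begin{proof}
For $\eta=K\kappa$ with integer $K>N$, this is \eqref{OO} with $y_{N+1}=\dots=y_K=0$. The left side is a linear combination of moments of $w$. So both sides are rational in $\eta$, with no pole in $\eta\ge N\kappa$.
\end{proof}

Now let $(p,q)=(M,1)$, and write $y^{(n)}$ for the $y_i$ belonging to $T_n$.

\begin{prop}\label{Pmom}
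Let $u_j=1$, and let $b_j\sim\Gamma[h_j]$ be independent, with $h_j$ as in \eqref{hprod}. For $n\ge L$ and $\ell(\lambda)\le N=\lfloor n/L\rfloor$,
\begin{equation}\label{momn}
\E P_\lambda(y^{(n)})=d_\lambda\prod_{j=n-M}^n[h_j]_\lambda .
\end{equation}
\end{prop}

\begin{proof}
We have $h_{j+L}=h_j+\kappa$ for $j\ge0$, so Proposition \ref{Pweights} applies with $\eta=h_n$. The second part of Lemma \ref{Lrec}, with $A=b_n$, gives $Z_{n-1}\doteq Z_n\mathcal D_{h_n}$. By Lemma \ref{Lcorner},
\begin{equation}\label{step}
\E P_\lambda(y^{(n-1)})=\E P_\lambda(y^{(n)})\,[h_{n-L}]_\lambda/[h_n]_\lambda .
\end{equation}

We use induction on $n$, for all values of the $\nu_r$ at once. The case $\lambda=\emptyset$ is trivial. If $L\nmid n$, or if $\ell(\lambda)\le N-1$, then $[h_{n-L}]_\lambda\ne0$, and \eqref{step} gives \eqref{momn}.

There remains the case $n=NL$ with $\lambda=\mu+(m^N)$ and $\ell(\mu)\le N-1$. Only one family of $N$ disjoint rods exists, so
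\begin{equation}\label{eN}
y_1\cdots y_N=e_N=\prod_{j<n,\ L\nmid j}b_j .
\end{equation}
Hence $\E e_N^m=\prod_{r=1}^M[\kappa(N+\nu_r)]_{(m^N)}$. Reweighting the measure by $e_N^m/\E e_N^m$ replaces $\nu_r$ by $\nu_r+m/\kappa$ for $1\le r\le M$. We already know \eqref{momn} for $\mu$ with these parameters. So
\[
\E P_\lambda(y^{(n)})=P_\mu(1^N)\prod_{r=1}^M[\kappa(N+\nu_r)]_{(m^N)}\,[\kappa(N+\nu_r)+m]_\mu .
\]
This is \eqref{momn}, because $[a]_{(m^N)}[a+m]_\mu=[a]_\lambda$ and $P_\mu(1^N)=P_\lambda(1^N)=d_\lambda[h_n]_\lambda$.
\end{proof}

For $M\ge3$ these moments grow too quickly for Carleman's criterion, and we use homogeneity in its place. Call a random vector $y$ \emph{of order $M$} if it has the law of $\xi\hat y$, where $\xi$ is a product of $M$ independent gamma variables with positive shapes, and $\hat y$ is bounded and independent of $\xi$.

\begin{lemma}\label{Ldet}
If two random vectors of order $M$ give the same expectation to every symmetric polynomial, then their unordered sets of components have the same law.
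\end{lemma}

\begin{proof}
For $\rho>\sigma$, a $\Gamma[\sigma]$ variable is the product of independent $\Gamma[\rho]$ and $\mathrm B[\sigma,\rho-\sigma]$ variables. Take $\rho$ large and absorb the beta variables into the bounded vectors. We may then assume that $\xi$ has the same law in both cases. The bounded vectors now give the same expectation to every homogeneous symmetric polynomial, and these expectations determine their laws.
\end{proof}

If $\xi_0\sim\Gamma[\sigma]$, then by the Gauss multiplication formula $(\xi_0/M)^M$ has the law of a product of independent $\Gamma[(\sigma+i)/M]$ variables, $0\le i<M$. So $\xi_0^M\hat y$ is of order $M$ whenever $\hat y$ is bounded and independent of $\xi_0$.

\begin{proof}[Proof of Proposition \ref{P1}]
Positivity of the $y_i$ follows from \eqref{eN}. Formula \eqref{jack} is \eqref{momn} with $n=NL$; both sides vanish when $\ell(\lambda)>N$.

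The $y_i$ are homogeneous of degree $M$ in $b_1,\dots,b_{n-1}$. The sum of these variables is gamma distributed and is independent of their ratios, so $y$ is of order $M$. The squared singular values of \eqref{prod} are also of order $M$, because $\Tr G_r^\dagger G_r$ is gamma distributed and is independent of $G_r/(\Tr G_r^\dagger G_r)^{1/2}$. Applying \eqref{zonal} $M$ times, starting from the $N\times N$ identity matrix, shows that they satisfy \eqref{jack}. Lemma \ref{Ldet} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}(a)]
For $\kappa=1$, $P_\lambda$ is the Schur polynomial $s_\lambda$. Let $x$ have the PDF \eqref{MB} with $\theta=M$ and the Laguerre weight, and put $l_k=\lambda_k+N-k$. By Andr\'eief's identity, $\E s_\lambda(x_1^M,\dots,x_N^M)$ is proportional, up to a factor independent of $\lambda$, to
\[
\det[\Gamma(c+i+Ml_k)]_{i,k=1}^N\ \propto\ \prod_k\Gamma(c+1+Ml_k)\prod_{j<k}(l_j-l_k).
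\]
Dividing by the value at $\lambda=\emptyset$ gives
\begin{align*}
\E s_\lambda(x^M)&=s_\lambda(1^N)\prod_k(c+1+M(N-k))_{M\lambda_k}\\
&=M^{M|\lambda|}s_\lambda(1^N)\prod_{r=1}^M\Big[N-1+\frac{c+r}M\Big]_\lambda .
\end{align*}
So the variables $(x_i/M)^M$ satisfy \eqref{jack}. They are of order $M$, since by homogeneity $\sum_ix_i$ is gamma distributed and independent of $x/\sum_ix_i$. Now apply Lemma \ref{Ldet}.
\end{proof}

\subsection{The Laguerre upper-triangular ensemble and $\theta=1/M$}\label{S32}

Let $Y$ be an $N\times N$ upper-triangular matrix with independent entries. Take the entries above the diagonal to be standard Gaussians, and $|Y_{kk}|^2\sim\Gamma[\sigma_k]$. When $Y$ is enlarged by one row and column, the eigenvalues $y_1,\dots,y_N$ of $Y^\dagger Y$ are replaced by the $N+1$ roots of
\begin{equation}\label{chain}
1-\frac{d}{x}+\sum_{i=1}^N\frac{W_i}{y_i-x}=0,\qquad d\sim\Gamma[\sigma_{N+1}],\quad W_i\sim\Gamma[\kappa],
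\end{equation}
where $d$ and the $W_i$ are independent of each other and of $y$. This is the rank one update in the proof of \cite[Lem.~2.5]{FW}, which applies equally for $\beta=1,2,4$. Started from $y_1\sim\Gamma[\sigma_1]$, the recursion \eqref{chain} defines the Laguerre upper-triangular ensemble for every $\beta>0$; compare \cite{FI}. For $\beta=2$ its PDF is proportional to
\begin{equation}\label{tripdf}
\prod_le^{-y_l}\prod_{j<k}(y_k-y_j)\,\det[y_j^{\sigma_k-1}]_{j,k=1}^N
\end{equation}
when the $\sigma_k$ are distinct \cite{Ch}, \cite[Cor.~2.8]{FW}.

\begin{prop}\label{Ptri}
Let $0<\sigma_1\le\sigma_2\le\cdots$ satisfy $\sigma_{k+M}=\sigma_k+\kappa$. Take $(p,q)=(1,M)$, $u_j=1$, and independent $b_j\sim\Gamma[h_j]$ with
\[
h_{kL+1}=\sigma_{k+1},\qquad h_{kL+1+l}=\sigma_{k+1+l}-\sigma_l\qquad(k\ge0,\ 1\le l\le M).
\]
Then the $y_i$ belonging to $T_{NL}$ are distributed as the Laguerre upper-triangular ensemble with parameters $\sigma_1,\dots,\sigma_N$.
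\end{prop}

\begin{proof}
As $j$ runs from $kL+1$ to $kL+L$, the differences $h_j-h_{j-M}$ are
\[
\sigma_1,\quad \sigma_2-\sigma_1,\quad\dots,\quad\sigma_M-\sigma_{M-1},\quad\kappa-\sigma_M .
\]
They do not depend on $k$, and their sum is $\kappa$. So Proposition \ref{Pweights} applies at $n=NL$, with $\eta=N\kappa$ and $W_0=0$. Applying \eqref{rec} $L$ times, with $a_j=b_j$, gives
\[
Z_{n+L}=Z_n-t\sum_{j=n-M+1}^nb_jZ_{j-1}-tb_{n+1}Z_n .
\]
Here $b_{n+1}\sim\Gamma[\sigma_{N+1}]$ is independent of the other quantities on the right. Therefore
\[
Z_{(N+1)L}\doteq Z_{NL}\Big(1-td-t\sum_{i=1}^N\frac{W_i}{1-ty_i}\Big).
\]
With $t=1/x$, the last factor is the left side of \eqref{chain}. Since $Z_L=1-tb_1$, induction on $N$ shows that the two ensembles have the same symmetric moments. In both of them $\sum_iy_i$ is a sum of gamma variables. So the $y_i$ have exponential moments, and the laws agree.
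\end{proof}

Taking $\beta=2$ and $\sigma_k=c+1+(k-1)/M$ turns \eqref{tripdf} into \eqref{MB} with $\theta=1/M$. This proves Proposition \ref{P2}(b).

\begin{remark}\label{Rgen}
\begin{enumerate}[label=(\roman*)]
\item For $\beta=2$ and general $\sigma_1<\dots<\sigma_M<\sigma_1+1$, \eqref{tripdf} is the multiple orthogonal polynomial ensemble for the $M$ Laguerre weights $y^{\sigma_l-1}e^{-y}$.
\item For $p=1$ we have $\sum_{j\le n-M}b_j=\sum_iy_i$, so the factor $e^{-\sum b_j}$ in the PDF of the $b_j$ is a function of the spectrum. Take the $h_j$ of Proposition \ref{P2}(b), and give the $b_j$ the PDF proportional to
\begin{equation}\label{genw}
\prod_{j=1}^{n-M}b_j^{h_j-1}\prod_{i=1}^N\tilde w(y_i).
\end{equation}
Then the $y_i$ have the PDF \eqref{MB} with $\theta=1/M$ and $w(y)=y^c\tilde w(y)$, for any $\tilde w\ge0$ for which this can be normalised. If $\tilde w=e^{-V}$ with $V$ a polynomial, then \eqref{genw} has finite range interaction, as in \cite{KRV} for $M=1$. The change of variables $y\mapsto y^{1/M}$ covers $\theta=M$.
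\end{enumerate}
\end{remark}

\subsection{The Jacobi ensemble and products of truncated Haar matrices}\label{S33}

For $\theta=1/M$ only a change of variables is needed.

\begin{prop}\label{PJ1}
Let $h_j$ be the shapes in Proposition \ref{P2}(b) with $c=c_1$, and put $m=NL-M$. Let $r_j=0$ for $j\le0$, and let
\[
r_j\sim\mathrm B\Big[h_j,\ c_2+1+\sum_{j<i\le\min(j+M,m)}h_i\Big]\qquad(1\le j\le m)
\]
be independent. Take $(p,q)=(1,M)$, $u_j=1$ and $b_j=r_j\prod_{i=1}^M(1-r_{j-i})$. Then the $y_i$ belonging to $T_{NL}$ have the PDF \eqref{MB} with $\theta=1/M$ and the Jacobi weight.
\end{prop}

\begin{proof}
Use \eqref{genw} with $\tilde w(y)=(1-y)^{c_2}1_{y<1}$. A non-negative matrix $T$ has spectral radius less than $1$ if and only if all leading principal minors of $1-T$ are positive. These minors are the numbers $Z_j(1)$, and by \eqref{rec} the change of variables from $b$ to $r$ gives $Z_{j+M}(1)=\prod_{i\le j}(1-r_i)$. So the region where all $y_i<1$ corresponds to $r\in(0,1)^m$, and $\prod_i(1-y_i)=\prod_j(1-r_j)$. The change of variables is triangular, with $\prod db_j/b_j=\prod dr_j/r_j$. Substituting in \eqref{genw} gives the stated product of beta PDFs.
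\end{proof}

For $\theta=M$ we take $(p,q)=(M,1)$ and $u_j=1-b_{j-1}$, with $b_0=0$. Then $T_n$ is the transition matrix of a walk on $\{1,\dots,n\}$. From $j$ the walk moves to $j-1$ with probability $b_{j-1}$, and otherwise to $j+M$. It is killed on passing $n$. In particular $0\le y_i\le1$.

\begin{prop}\label{PJ2}
Let $n\ge L$, and let $h_j$ be as in \eqref{hprod}. Let $\omega_1,\dots,\omega_{n-1}$ satisfy $\omega_{j+M}=\omega_j+\kappa$ and $\omega_j>h_j$. If the $b_j\sim\mathrm B[h_j,\omega_j-h_j]$ are independent, then for $\ell(\lambda)\le N$
\begin{equation}\label{momJ}
\E P_\lambda(y^{(n)})=d_\lambda\prod_{j=n-M}^n[h_j]_\lambda\Big/\prod_{j=n-M}^{n-1}[\omega_j]_\lambda .
\end{equation}
\end{prop}

\begin{proof}
We first modify the flow so that it preserves the constraints on the row sums. For the moment treat $u_1,\dots,u_{n-M}$ and $b_1,\dots,b_{n-1}$ as free positive variables. Fix $k\ge1$ and put
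\[
\alpha_j=-\sum_{i<j}Q_{ji},\qquad\gamma_j=\alpha_j-g_j,\qquad A=Q_-+\diag(\alpha_j),
\]
with $\alpha_j=0$ for $j>n$. Note that $\alpha_j=0$ for $j\le L$, and that $A\one=0$, where $\one$ is the vector of ones. Let $Y_j$ be the vector field with $Y_jT=[E_j,T]$, where $E_j$ is the $j$-th diagonal matrix unit. Let $X'=X+\sum_j\alpha_jY_j$. Then $X'T=[A,T]$, that is,
\[
X'\log b_j=\gamma_{j+1}-\gamma_j,\qquad X'\log u_j=\alpha_j-\alpha_{j+M}.
\]
The vector $\delta=\one-T\one$ satisfies $X'\delta=A\delta$. Since $A$ is lower triangular, $X'$ is tangent to the set $\Sigma=\{\delta_1=\dots=\delta_{n-M}=0\}$, which is the set where $u_j=1-b_{j-1}$. On $\Sigma$, for $j>n-M$ we have $\delta_j=1-b_{j-1}$ and $X'\delta_j=\alpha_j\delta_j$. So on $\Sigma$
\[
X'\log(1-b_j)=\alpha_{j+1}-\alpha_{j+L}\qquad(1\le j\le n-1).
\]

Next we compute the divergence. With respect to $\prod du_j/u_j\prod db_j/b_j$, the fields $X$ and $Y_j$ have divergence zero, by Lemma \ref{Lflow}(c) and because $Y_j$ is constant in logarithmic coordinates. Also $Y_j\alpha_j=\alpha_j$. So $X'$ has divergence $\sum_{j\le n}\alpha_j$. Pass to the coordinates $(b,\delta_1,\dots,\delta_{n-M})$, a change of variables with Jacobian $\pm1$. The $\delta$ directions contribute $\sum_{j\le n-M}\alpha_j$ to the divergence. Hence the restriction of $X'$ to $\Sigma$ has divergence
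\[
\sum_{j>n-M}\alpha_j=X'\log\prod_{j>n-M}(1-b_{j-1})
\]
with respect to $\prod_jdb_j/b_j\prod_{j\le n-M}(1-b_{j-1})^{-1}$. It therefore has divergence zero with respect to $\prod_jdb_j/(b_j(1-b_j))$.

We can now integrate by parts. In the coordinates $\log(b_j/(1-b_j))$ the coefficients of $X'$ are polynomials in $b$, so there are no boundary terms. For a polynomial $F$ we get $\E[X'F]=-\E[FJ]$, where
\begin{align*}
J&=\sum_{j=1}^{n-1}\Big(h_j(\gamma_{j+1}-\gamma_j)+(\omega_j-h_j)(\alpha_{j+1}-\alpha_{j+L})\Big)\\
&=h_n\gamma_n+\sum_{j=1}^n(h_j-h_{j-1})(\alpha_j-\gamma_j)=\kappa\pi_k-h_nv_k .
\end{align*}
Here $v_k=(T^{kL}\one)_n$, which equals $-\gamma_n$. We have used \eqref{mk}, and the identity $(\omega_{j-1}-h_{j-1})-(\omega_{j-L}-h_{j-L})=h_j-h_{j-1}$ for $j>L$. Furthermore $X'\pi_r=0$ and
\[
X'v_r=(AT^{rL}\one)_n=v_{k+r}-v_kv_r .
\]
Let $b\sim\Gamma[h_n]$ be a further independent variable, and put $U_r=bv_r$. As in the proof of Proposition \ref{Pweights}, the field $X'+v_kb\,\partial/\partial b$ and \eqref{ibp} yield \eqref{ward}. So by Lemma \ref{Lrec} the series $V_n=\sum_kv_kt^k$ satisfies
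\begin{equation}\label{Vn}
(Z_n,V_n)\doteq(Z_n,\mathcal D_{h_n}).
\end{equation}

It remains to relate $n$ to $n-1$, for $n>L$. The number $v_k$ is the probability that the walk started at $n$ survives $kL$ steps. Decompose this event according to the last visit to $n$. By \eqref{last}, the returns to $n$ have generating function $Z_{n-1}/Z_n$. After its last visit the walk either has no steps left, or moves to $n-1$ and then survives under $T_{n-1}$ for a number of steps congruent to $-1$ modulo $L$. At that time its position is congruent to $n$, and so is at most $n-L$. Hence it would also survive one more step under $T_{n-1}$. This proves
\[
Z_nV_n=Z_{n-1}\big(1-b_{n-1}+b_{n-1}V_{n-1}\big).
\]

The variable $b_{n-1}\sim\mathrm B[h_{n-1},\omega_{n-1}-h_{n-1}]$ is independent of $T_{n-1}$. Multiplying the weights $w_i$, $i\ge1$, of $\mathcal D_{h_{n-1}}$ by it produces the weights of $\mathcal D_{\omega_{n-1}}$. So \eqref{Vn}, used for both $n$ and $n-1$, and Lemma \ref{Lcorner} give
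\[
\E P_\lambda(y^{(n)})\frac{[h_{n-L}]_\lambda}{[h_n]_\lambda}=\E P_\lambda(y^{(n-1)})\frac{[\omega_{n-L}]_\lambda}{[\omega_{n-1}]_\lambda},\qquad\ell(\lambda)\le\lfloor(n-1)/L\rfloor .
\]
This replaces \eqref{step} in the induction of Proposition \ref{Pmom}.

For the remaining case $n=NL$ we have $e_N=\prod_{j<n,\,L\nmid j}b_j\prod_{i=1}^{N-1}(1-b_{iL})$. Since $\omega_{iL}-h_{iL}=\omega_i$,
\[
\E e_N^m=\prod_{j<n,\,L\nmid j}(h_j)_m\Big/\prod_{j=N}^{n-1}(\omega_j)_m=\prod_{j=n-M}^{n-1}\frac{[h_j]_{(m^N)}}{[\omega_j]_{(m^N)}}.
\]
Reweighting by $e_N^m$ adds $m$ to every $\omega_j$, and to every $h_j$ with $L\nmid j$. The induction closes as before.
\end{proof}

\begin{corollary}\label{CJ}
Take $n=NL$ in Proposition \ref{PJ2}.
\begin{enumerate}[label=(\alph*)]
\item If $\beta=2$, $\nu_r=(c_1+r)/M-1$ and $\omega_j=(c_1+c_2+1+j)/M$, then $x_i=y_i^{1/M}$ have the PDF \eqref{MB} with $\theta=M$ and the Jacobi weight.
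\item Let $\beta\in\{1,2,4\}$, and let the $\nu_r$ be non-negative integers. For $1\le r\le M$ let $V_r$ be an $(N+\nu_r)\times(N+\nu_{r-1})$ block of a $K_r\times K_r$ Haar matrix, these matrices being independent, with $K_r\ge2N+\max_s\nu_s$. If $\omega_{n-L+r}=\kappa K_r$, then $\{y_i\}$ is distributed as the squared singular values of $V_M\cdots V_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
All the variables lie in $[0,1]$, so it suffices to check that $\omega_j>h_j$ and to compare moments.

(a) For $1\le r\le M$ we have $\omega_{kL+r}-h_{kL+r}=(c_2+1+k)/M>0$. For $k\ge1$ we have $\omega_{kL}-h_{kL}=(c_1+c_2+1+k)/M>0$. In the proof of Proposition \ref{P2}(a), the factor $\Gamma(c+1+Ml_k)$ is now replaced by $\Gamma(c_1+1+Ml_k)/\Gamma(c_1+c_2+N+1+Ml_k)$. This gives
\[
\E s_\lambda(x^M)=s_\lambda(1^N)\prod_{r=1}^M\frac{[N-1+(c_1+r)/M]_\lambda}{[N-1+(c_1+c_2+N+r)/M]_\lambda},
\]
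which is \eqref{momJ}.

(b) For $j=kL+r<n$ with $1\le r\le L$, we have $\lfloor(n-1-j)/M\rfloor\le2(N-k)-2$. Hence $\omega_j\ge\kappa(\min_sK_s-2N+2k+2)>h_j$. The moments agree by \eqref{zonal}.
\end{proof}

\section{The hard edge}\label{S4}

\subsection{The scaled characteristic polynomial}

We return to the setting of Proposition \ref{P1}, with $n=NL$ and an infinite independent sequence $b_j\sim\Gamma[h_j]$. Congruences are modulo $L$.

\begin{lemma}\label{Lholes}
Let $\rho_m=\prod_{j<m,\,j\equiv m}b_j\big/\prod_{j<m,\,j\equiv m-1}b_j$, with products over $j\ge1$. Then
\[
\prod_{i=1}^N\Big(1-\frac x{y_i}\Big)=\sum_{\ell=0}^N(-x)^\ell\sum_{\substack{1\le m_1<\dots<m_{\ell L}\le n\\ m_i\equiv i}}\ \prod_{i=1}^{\ell L}\rho_{m_i}.
\]
\end{lemma}

\begin{proof}
The coefficient of $(-x)^\ell$ on the left is $e_{N-\ell}/e_N$. A family of $N-\ell$ disjoint rods is determined by its uncovered sites $m_1<\dots<m_{\ell L}$, and these are subject only to $m_i\equiv i$. Let $K_m=\prod_{j<m,\,j\not\equiv m}b_j$, with $K_0=1$. The rods filling the sites $m'+1,\dots,m-1$ have total weight $K_{m-1}/K_{m'}$. So the family has weight $K_n\prod_iK_{m_i-1}/K_{m_i}$. Finally $K_n=e_N$ and $K_{m-1}/K_m=\rho_m$.
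\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
For $1\le r\le L$ and $0\le k<N$, put $\tau=(k+1)/N$ and $S_r(k)=-\sum_{i=k}^{N-1}\log b_{iL+r}$. Define
\[
F_1(\tau)=e^{S_1(k)-S_L(k)},\qquad F_r(\tau)=\frac{\kappa N}{b_{kL+r-1}}\,e^{S_r(k)-S_{r-1}(k)}\quad(2\le r\le L),
\]
and set $F_{r+L}=F_r$. The ratio $\rho_{kL+r}/F_r(\tau)$ does not depend on $k$, and the product of these ratios over $1\le r\le L$ is $(\kappa N)^{-M}$. So by Lemma \ref{Lholes}, the coefficient of $(-x)^\ell$ in $\prod_i(1-\kappa^Mx/(Ny_i))$ is
\begin{equation}\label{cN}
C_\ell^N=N^{-\ell L}\sum\ \prod_{i=1}^{\ell L}F_i(\tau_i).
\end{equation}
The sum is over $\tau_1\le\dots\le\tau_{\ell L}$ in $\{1/N,\dots,1\}$, with $\tau_i<\tau_{i+1}$ when $L\mid i$. We must show that these Riemann sums converge to the integrals $C_\ell$ in \eqref{zeta}.

A $\Gamma[h]$ variable has logarithm with mean $\log h-1/(2h)+O(h^{-2})$, variance $1/h+O(h^{-2})$ and fourth central moment $O(h^{-2})$. Hence
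\[
\E[S_r(k)-S_{r'}(k)]=(\nu_r-\nu_{r'})\log\tau+O(1/(k+1)).
\]
By the invariance principle, the independent processes $S_r-\E S_r$ converge to $B_r(-\log\tau)/\sqrt\kappa$ on each interval $[\delta,1]$. Also $b_{kL+r}/k\to\kappa$ almost surely. So $(F_1,\dots,F_L)$ converges in distribution to $(f_1,\dots,f_L)$, uniformly on $[\delta,1]$. Therefore the part of \eqref{cN} with $\tau_1>\delta$ converges to the corresponding part of $C_\ell$, jointly in $\ell$.

To treat $\tau_1\le\delta$, let $\varepsilon>0$ and $a\ge1$. The H\'ajek--R\'enyi inequality shows that the probability that $|S_r(k)-\E S_r(k)|\ge a-\varepsilon\log\tau$ for some $k$ is at most
\[
\sum_{k<N}\frac{\mathrm{const}}{(k+1)(a-\varepsilon\log\tau)^2}\le\frac{\mathrm{const}(\varepsilon)}{a}.
\]
Put $\chi_1=\nu_1+1$, $\chi_r=\nu_r-\nu_{r-1}$ for $2\le r\le L$, and $\chi_{r+L}=\chi_r$. It follows that for every $\varepsilon>0$ there are a tight sequence $A_N$ and a finite random variable $A$ such that
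\begin{equation}\label{env}
F_r(\tau)\le A_N\tau^{\chi_r-1-\varepsilon},\qquad f_r(t)\le At^{\chi_r-1-\varepsilon}.
\end{equation}
The partial sums of the exponents are $\chi_1+\dots+\chi_{jL+r}=j+1+\nu_r$. So for small enough $\varepsilon$,
\[
\chi_1+\dots+\chi_i\ge3\varepsilon i\qquad(i\ge1).
\]
Bound the indicator of $\tau_1\le\delta$ by $(\delta/\tau_1)^\varepsilon$. Then sum successively over $\tau_1,\tau_2,\dots$, using \eqref{env} and
\[
N^{-1}\sum_{\tau'\le\tau}(\tau')^{s-1}\le\max(1,1/s)\,\tau^s\qquad(s>0).
\]
This bounds the part of \eqref{cN} with $\tau_1\le\delta$ by $\mathrm{const}(\ell,\varepsilon)A_N^{\ell L}\delta^\varepsilon$. The same argument applies to $C_\ell$. Letting $\delta\to0$, we conclude that $(C_\ell^N)_{\ell\ge1}\to(C_\ell)_{\ell\ge1}$ in distribution.

Because the $y_i$ are positive, $0\le C^N_\ell\le(C_1^N)^\ell/\ell!$. So convergence of the coefficients implies locally uniform convergence of the polynomials to $\zeta$. By Skorokhod's representation and Hurwitz's theorem, the zeros of $\zeta$ are real and positive, and they are the limits of the ordered zeros of the polynomials.

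Finally, successive integration of \eqref{env} gives $0<C_\ell\le(A/\varepsilon)^{\ell L}/(\ell L)!$. Thus $\zeta$ is not a polynomial and has order at most $1/L<1$. By Hadamard's theorem it has infinitely many zeros.
\end{proof}

\subsection{The stochastic Meijer $G$ operator}

Let $\psi_0(t)$ be the series \eqref{zeta} with the upper terminal $1$ replaced by $t$, and put $\psi_r(t)=\int_0^tf_r(s)\psi_{r-1}(s)\,ds$ for $1\le r\le M$. Then $\psi_0(0^+)=1$ and $\psi_0'=-xf_L\psi_M$. Introduce the first order operators
\[
\mathcal L_r=R_r^{-1}\,\vartheta\,R_r\qquad(1\le r\le L),
\]
and put $u=\psi_0/R_L$. From \eqref{Rf},
\[
\mathcal L_Lu=-x\frac{\psi_M}{R_M},\qquad
\mathcal L_r\frac{\psi_r}{R_r}=\frac{\psi_{r-1}}{R_{r-1}}\quad(2\le r\le M),\qquad
\mathcal L_1\frac{\psi_1}{R_1}=tu .
\]
Hence
\[
\mathcal L_1\cdots\mathcal L_M\mathcal L_Lu=-xtu,\qquad u(1)=\zeta(x).
\]
Formally $\mathcal L_r=\vartheta+\nu_r+\xi_r$, where $\xi_r=\vartheta B_r(-\log t)/\sqrt\kappa$. This is the precise meaning of \eqref{SMG}, the regular solution being the one with $\psi_1,\dots,\psi_M$ vanishing at $0$.

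\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item Without the noise, $u={}_0F_M(\,;\nu_1+1,\dots,\nu_M+1;-xt)$, which is a multiple of the Meijer function $G^{1,0}_{0,M+1}$. For $M=1$, \eqref{SMG} is a form of the stochastic Bessel operator of \cite{ES,RR}. The passage from random walks to Brownian motions in the proof above follows the idea of \cite{RR}.
\item For $\beta=2$ and non-negative integers $\nu_r$, comparison with the hard edge limit in \cite{KZ} shows that $\{\Lambda_i\}$ is the determinantal process with the Meijer $G$-kernel. For $\beta=2$ and $\nu_r=(c+r)/M-1$, Proposition \ref{P2}(a) shows that $\{M\Lambda_i^{1/M}\}$ is the limit of $\{N^{1/M}x_i\}$ in the Laguerre Muttalib--Borodin ensemble. It is therefore Borodin's process with $\theta=M$ \cite{Bo}, \cite[Prop.~1.4]{FW}. For $\beta=1,4$ the same operator gives the smallest singular values of real and quaternion Gaussian products.
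\end{enumerate}
\end{remark}

\end{document}
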